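# Sub-wavelength optical lattices with arbitrary spin structure for ultracold atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a periodic sequence of Raman pulses confines both states of a two-level atom in the same sinusoidal lattice, with adjustable depth and a spacing $N$ times below the diffraction limit. At high modulation frequency the lattice is SU(2) symmetric, and it multiplies the super-exchange energy of a Fermi gas by $N^2$. We extend the construction, in any dimension, to every periodic scalar potential, Zeeman field and SU(2) gauge potential with finitely many Fourier components. No other type of term can arise in this limit. The effective description is proved with kinetic energy and interactions included, with an error bound uniform in $N$. The required optical coupling grows as $N^3$ recoil energies, and we prove that no coherent far-field scheme can lower this exponent, whatever its time dependence or number of internal levels.

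---

The energy scales of atoms in an optical lattice are fixed by its spacing [1]. Light of wave number $k$ produces a spacing of at least $d=\pi/k$. Tunneling and super-exchange energies are then small fractions of the recoil energy $E_{\rm r}=\hbar^2k^2/2m$, where $m$ is the atomic mass. A spacing $d/N$ would raise the unit of energy to $E_{\rm r}^{\rm eff}=N^2E_{\rm r}$. For the Fermi-Hubbard and Heisenberg models to benefit from this gain, two spin states must share the same lattice.

Short spacings can be obtained from multi-photon transitions [2] or adiabatic dressing [3,4]. Nascimbene, Goldman, Cooper and Dalibard [5] showed that a time modulation gives access to any $N$ with only two levels. Their effective potential, proportional to $\cos(2Nkx)\sigma_x$, places the two spin states on different sites. Dark-state barriers [6] were later combined with stroboscopic averaging to draw arbitrary potentials [7,8], and a spacing $d/2$ was realized in this way [9]. These potentials hold a single dressed state, and their tripod versions have spin-dependent barriers [10]. In a separate line of work, pulsed gradients and Raman couplings were shown to generate spin-orbit coupling [11] and Zeeman lattices [12,13]. To our knowledge, none of these schemes gives the two coupled states a common lattice of arbitrarily small spacing, and no general lower bound on the required coupling has been established.

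In this letter we construct such a lattice without auxiliary levels. We bound the error of the effective description, including for interacting atoms, a case left open in Ref. [5]. We then show that the same pulses control independently all the terms of a spin-1/2 Hamiltonian, and that their strength has the smallest possible scaling with $N$. Complete derivations are given in the Supplementary Material.

We consider a spin-1/2 atom subjected to strong pulses
$$
V(\mathbf r,t)=V_{\rm L}(t)\left(e^{i\mathbf q\cdot\mathbf r}\sigma_++{\rm h.c.}\right)+\mathbf V_{\rm B}(t)\cdot\boldsymbol\sigma , \tag{1}
$$
and possibly to a weak uniform field $\mathbf b(t)\cdot\boldsymbol\sigma$, all of period $T=2\pi/\Omega$. Here $\sigma_+=(\sigma_x+i\sigma_y)/2$. The first term is an ordinary Raman coupling, with $|\mathbf q|\le 2k$, and the second produces uniform spin rotations.

Let $R(\mathbf r,t)$ solve $i\hbar\partial_tR=VR$ with $R(\mathbf r,0)=1$. We use *closed* sequences, for which $R(\mathbf r,T)=1$ up to a global phase. In the frame defined by $R$, the Hamiltonian is exactly
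$$
H'(t)=\frac{(\mathbf p-\mathbf A)^2}{2m}+R^\dagger\,\mathbf b\cdot\boldsymbol\sigma\,R,\qquad \mathbf A=i\hbar R^\dagger\nabla R . \tag{2}
$$
The high-frequency limit is $T\to0$ at fixed pulse areas. It is governed by the time average of Eq. (2),
$$
H_{\rm eff}=\frac{(\mathbf p-\langle\mathbf A\rangle)^2}{2m}+\frac{\langle\mathbf A^2\rangle-\langle\mathbf A\rangle^2}{2m}+\langle R^\dagger\,\mathbf b\cdot\boldsymbol\sigma\,R\rangle . \tag{3}
$$
The first two terms are the geometric potentials of a driven spin, studied in Ref. [14]. The lattices of Refs. [5,12,13] originate from the third term, which is traceless. We use the second. Each component of $\mathbf A$ is a traceless Hermitian $2\times2$ matrix, so its square is a multiple of the identity, and this term is the same for all spin states. The task is to give it a short period while cancelling all its other harmonics.

The elementary operation is a spin *twist* $e^{-i\kappa x\sigma_u}$ about an axis $u$. A twist with $\kappa=nq$ is made of $n$ Raman $\pi$ pulses separated by uniform rotations, which accumulate recoils as in large-area interferometers [15]. We take $n=\lceil N/4\rceil$, $q=Nk/2n$, $\mathbf b=0$ and an integer $\ell\geq1$. One period consists of the following operations:

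1. Twist about $+y$ with $n$ pulses, then about $z$ with $\ell$ pulses.
2. Undo the two twists in reverse order.
3. Repeat with $+y$ replaced by $-y$.

The signs of the pulses are specified in Sec. S.I. The average $\langle A^2\rangle$ is then independent of position, while
$$
\langle A\rangle=N\hbar k\sqrt s\,\cos(Nkx)\,\sigma_z,\qquad \sqrt s=\frac{\ell^2}{4n(n+\ell)} . \tag{4}
$$
This vector potential is a gradient, which is removed by the static change of basis $G=\exp[i\sqrt s\,\sin(Nkx)\sigma_z]$. Up to a constant, we obtain
$$
G^\dagger H_{\rm eff}G=\frac{p^2}{2m}+U_{\rm eff}\sin^2(Nkx),\qquad U_{\rm eff}=s\,E_{\rm r}^{\rm eff}. \tag{5}
$$
Equation (5) describes a spin-independent lattice of spacing $d/N$. It involves no expansion in the pulse areas, and it holds for pulses that fill the whole period. The operator $G$ leaves the densities of the two $\sigma_z$ components unchanged.

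Tilting the second twist axis by an angle $\eta$ toward the first one multiplies $U_{\rm eff}$ by $\cos^2\eta$. The depth can therefore be ramped from zero at constant frequency and intensity. Applying the sequence along two or three directions in turn gives square and cubic lattices (Sec. S.II).

We next compare $H_{\rm eff}$ with the exact evolution $U(t)$ of several atoms, interacting through a spin-independent potential $\Phi$. This covers the usual description of two-component fermions, whose $s$-wave collisions involve only the singlet channel. As noted for gradient pulses [11,13], such an interaction commutes with local spin rotations, so it is simply added to Eqs. (2), (3) and (5).

We follow each sequence by its mirror image in time, with $V$ reversed in sign. This leaves $H_{\rm eff}$ unchanged, and it keeps the sequence closed even when the pulse areas are miscalibrated. For a smooth bounded interaction, we prove in Sec. S.IV that
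$$
\left\|U(t)\psi-R(t)e^{-iH_{\rm eff}t/\hbar}\psi\right\|\le C\left(\epsilon+\epsilon^2\frac{E_{\rm r}^{\rm eff}t}{\hbar}\right)\|\psi\|_6,\qquad \epsilon=\frac{E_{\rm r}^{\rm eff}T}{\hbar}. \tag{6}
$$
Here $R$ acts on every atom, and $\|\psi\|_6=\|[1+\sum_i\mathbf p_i^2/(N\hbar k)^2]^3\psi\|$. The constant $C$ depends on $s$, on the number of atoms, and on $\Phi$ expressed in the units $E_{\rm r}^{\rm eff}$ and $1/Nk$. It does not depend on $N$, $T$ or $t$. For hard spheres, and for repulsive contact interactions in one dimension, we prove that the error tends to zero with $T$, without a rate.

With the interaction included, Eq. (5) is a dilated copy of the Hamiltonian of a conventional lattice gas. If all interaction lengths are also divided by $N$, the whole many-body spectrum is multiplied by $N^2$. This applies in particular to the super-exchange energy, which keeps its SU(2) symmetry.

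We now turn to general Hamiltonians in dimension $D$. Suppose that $D$ linearly independent Raman wave vectors $\mathbf q_j$ are available, used one at a time. Let $\boldsymbol{\mathcal A}(\mathbf r)$ be a vector of traceless Hermitian $2\times2$ matrices and $W(\mathbf r)$ a Hermitian $2\times2$ matrix. Assume that both are finite Fourier sums, with wave vectors in $\Lambda=\{2\sum_jn_j\mathbf q_j,\ n_j\in\mathbb Z\}$. In Sec. S.III we give an explicit closed sequence for which, exactly and up to a constant,
$$
H_{\rm eff}=\frac{[\mathbf p-\boldsymbol{\mathcal A}(\mathbf r)]^2}{2m}+W(\mathbf r). \tag{7}
$$
Conversely, any closed drive of a two-level atom has a high-frequency limit of the form (7), up to a scalar gauge transformation. The construction thus reaches every type of term that is possible in this limit.

Using $N$ times more pulses gives the dilated fields $N\boldsymbol{\mathcal A}(N\mathbf r)$ and $N^2W(N\mathbf r)$, for which Eq. (6) again holds uniformly in $N$. Examples include spin-independent honeycomb and kagome lattices. They also include the Chern lattice of Ref. [5], which is obtained here with one modulation frequency instead of three. Finally, one can shrink the flux lattices of Ref. [16], whose nearly flat bands rely on a scalar potential matched to the Zeeman field.

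All these sequences contain of order $N$ pulses per period, so that $V_{\rm L}\sim N\hbar/T=N^3E_{\rm r}/\epsilon$. By Eq. (6), a fixed accuracy requires a fixed $\epsilon$, and therefore
$$
V_{\rm L}=O(N^3E_{\rm r}). \tag{8}
$$
The Bessel-function resummation of Ref. [5] suggests the same scaling for its spin-dependent lattice. Stroboscopic dark-state lattices need a probe-to-control ratio $\rho<N^{-3/2}$ [8]. Keeping their barrier height $E_{\rm r}/\rho^2$ below the gap set by the probe leads to the estimate $N^{9/2}E_{\rm r}$ for the control coupling, which in that case is a one-photon coupling.

The exponent in Eq. (8) cannot be improved. Consider an atom with any finite number of internal levels, driven by uniform fields of unlimited strength. Add any time-dependent Hermitian coupling whose norm is at most $V_{\rm L}$ and whose spatial frequencies are at most $2k$. Suppose that the atom starts with an r.m.s. width $w$ along $x$. Suppose also that at the time $4mwL/\hbar$ it lies, with probability at least $99\%$, in an interval of length $L$. We prove in Sec. S.V that
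$$
V_{\rm L}\ge\frac{E_{\rm r}}{54\,k^3w^2L}. \tag{9}
$$
Holding the atom in one cell, with $w\le L=d/N$, thus requires $V_{\rm L}\ge N^3E_{\rm r}/(54\pi^3)$. A sufficiently deep lattice (5) performs this task with the coupling (8). The bound makes no assumption of periodicity or adiabaticity, so it applies equally to dressed, dark-state and Floquet lattices.

The practical cost of spin independence lies in the prefactor. For $N=4$ and $\ell=14$, Eq. (4) gives $U_{\rm eff}\simeq10.7\,E_{\rm r}^{\rm eff}$. With fast uniform rotations, and before mirroring, this requires $V_{\rm L}=(n+\ell)\hbar\Omega=15\,\hbar\Omega$. Reference [5] reaches a similar spin-dependent depth with $V_{\rm L}=\hbar\Omega$. Much of this difference is unavoidable: no closed traceless drive of a spin 1/2 can give the same scalar depth with $V_{\rm L}<6.5\,\hbar\Omega$ (Sec. S.V). For $E_{\rm r}/h=3\,$kHz and $\hbar\Omega=200\,E_{\rm r}^{\rm eff}$, the pulses would last about $2\,$ns, which is demanding. We have not evaluated the error at specific experimental parameters, and our analysis omits photon scattering.

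In conclusion, Raman pulses of fixed wavelength give independent control of the scalar, Zeeman and SU(2) gauge potentials of a two-level atom at arbitrarily short scales, with the optimal scaling of the coupling. This includes the spin-symmetric lattice needed to enhance super-exchange. Our error bound concerns a fixed number of atoms. The collisional heating rate of an extended gas remains to be determined, and together with photon scattering it will set the largest useful $N$.

---

# Supplementary Material

## S.I. SPIN TWISTS MADE OF FINITE RAMAN PULSES

In this Section we calculate the vector potential during a twist. We write $\sigma_u=u\cdot\boldsymbol\sigma$ for a unit vector $u$, and we ignore global phases of spin propagators. The potential $\mathbf A[R]=i\hbar R^\dagger\nabla R$ obeys
$$
\mathbf A[R_2R_1]=\mathbf A[R_1]+R_1^\dagger\,\mathbf A[R_2]\,R_1 . \tag{S.1}
$$
In particular, $\mathbf A$ does not change during a uniform rotation.

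A Raman pulse of amplitude $\mu V_{\rm L}$, with $\mu=\pm1$, has the propagator
$$
R_\mu=Ze^{-i\mu\vartheta\sigma_x/2}Z^\dagger,\qquad Z=e^{i\mathbf q\cdot\mathbf r\,\sigma_z/2},\qquad \vartheta=2V_{\rm L}t/\hbar .
$$
Since $\nabla R_\mu=(i\mathbf q/2)[\sigma_z,R_\mu]$, we find
$$
\mathbf A[R_\mu]=\frac{\hbar\mathbf q}{2}\left[(1-\cos\vartheta)\,\sigma_z-\mu\sin\vartheta\;Z\sigma_yZ^\dagger\right]. \tag{S.2}
$$
At $\vartheta=\pi$, the propagator is $-i\mu\,\sigma_xe^{-i\mathbf q\cdot\mathbf r\,\sigma_z}$.

Let $O$ be a uniform rotation with $O\sigma_zO^\dagger=\sigma_u$. A *step* consists of the rotation $O^\dagger$, a Raman $\pi$ pulse, and the rotation $O\sigma_x$, the two rotations having equal durations. For either value of $\mu$, its propagator is $e^{-i\mathbf q\cdot\mathbf r\,\sigma_u}$. Replacing $u$ by $-u$ gives the inverse.

For $\boldsymbol\kappa=\sum_jn_j\mathbf q_j$, a succession of $\sum_j|n_j|$ steps of equal duration produces the twist $e^{-i(\boldsymbol\kappa\cdot\mathbf r+\varphi)\sigma_u}$. The constant $\varphi$ is included in the last uniform rotation. Let $S_\mu(\mathbf r,t)$ be the propagator during this process. Equations (S.1) and (S.2) give
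$$
\mathbf A[S_\mu]=\hbar\,\mathbf h(t)\,\sigma_u+\mu\,\hbar\,\mathbf g(t)\,\sigma_\perp(\mathbf r,t),\qquad \sigma_\perp^2=1 . \tag{S.3}
$$
The real vectors $\mathbf h$ and $\mathbf g$ do not depend on $\mathbf r$, $u$ or $\mu$. The matrix $\sigma_\perp$ does not depend on $\mu$, because the completed steps do not.

The vector $\mathbf h$ runs from $0$ to $\boldsymbol\kappa$. If $\boldsymbol\kappa=\ell\mathbf q$, its average over step number $j$ is $(j-\tfrac12)\mathbf q$, so its average over the twist is $\ell\mathbf q/2$.

We always apply a twist with $\mu=+1$, and we undo it by following the path $S_{-1}$ backward. A path of duration $t_{\rm f}$ is followed backward by replacing $V(t)$ with $-V(t_{\rm f}-t)$. Suppose that the twist is applied after other twists, whose product is $R_0$. The outward and return paths then visit the propagators $S_{+1}R_0$ and $S_{-1}R_0$ for equal times.

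By Eqs. (S.1) and (S.3), the terms linear in $\mu$ cancel in both $\langle\mathbf A\rangle$ and $\langle\mathbf A^2\rangle$. The quadratic term $\hbar^2|\mathbf g|^2$ is independent of position. Up to an additive constant, $H_{\rm eff}$ is therefore obtained exactly by using
$$
\mathbf A=\mathbf A[R_0]+\hbar\,\mathbf h(t)\,R_0^\dagger\sigma_uR_0 \tag{S.4}
$$
during the twist and its undoing.

## S.II. CALCULATION OF THE SPIN-INDEPENDENT LATTICE

We treat a slightly more general sequence than the one in the main text, and call it the *vector block*. Let $u$ and $v$ be orthogonal unit vectors, and set $\chi=\boldsymbol\kappa\cdot\mathbf r+\varphi$ and $\mathbf K=\ell\mathbf q_j$. For $\nu=+1$ and then for $\nu=-1$, we perform three operations:

1. Apply the twist $R_0=e^{-i\nu\chi\sigma_v}$.
2. Twist by $\mathbf K$ about the axis $u\cos\eta+\nu v\sin\eta$.
3. Undo both twists in reverse order.

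Let $f$ be the fraction of the time spent applying and undoing the second twist.

During the first twist, Eq. (S.4) gives $\mathbf A=\nu\hbar\mathbf h\sigma_v$. During the second, we use
$$
R_0^\dagger\sigma_uR_0=\cos2\chi\;\sigma_u+\nu\sin2\chi\;\sigma_{u\times v}, \tag{S.5}
$$
and obtain
$$
\mathbf A/\hbar=\nu(\boldsymbol\kappa+\mathbf h\sin\eta)\,\sigma_v+\mathbf h\cos\eta\left(\cos2\chi\;\sigma_u+\nu\sin2\chi\;\sigma_{u\times v}\right).
$$
The square of this expression is $|\boldsymbol\kappa+\mathbf h\sin\eta|^2+|\mathbf h|^2\cos^2\eta$, which is independent of position. Averaging over $\nu$ and over time yields
$$
\langle\mathbf A\rangle=\tfrac12f\hbar\mathbf K\cos\eta\,\cos2\chi\;\sigma_u,\qquad\langle\mathbf A^2\rangle={\rm const}. \tag{S.6}
$$

The sequence of the main text has $u=z$, $v=y$, $2\chi=Nkx$, $K=\ell Nk/2n$ and $f=\ell/(n+\ell)$. This gives Eq. (4), with $\sqrt s$ multiplied by $\cos\eta$. Equation (3) becomes
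$$
H_{\rm eff}=\frac{[p-N\hbar k\sqrt s\cos(Nkx)\sigma_z]^2}{2m}-sE_{\rm r}^{\rm eff}\cos^2(Nkx)+{\rm const}.
$$
Since $G^\dagger pG=p+\langle A\rangle$, Eq. (5) follows. Any given $s$ is reached by adjusting $\eta$, with a ratio $\ell/n$ that does not depend on $N$.

The period contains $4(n+\ell)$ Raman pulses of duration $\pi\hbar/2V_{\rm L}$. When the uniform rotations take negligible time, this gives $V_{\rm L}=(n+\ell)\hbar\Omega$.

If the sequence is applied for a time $T/D$ along each of $D$ orthogonal directions, then $\langle A_j\rangle=(N\hbar k\sqrt s/D)\cos(Nkx_j)\sigma_z$. This is again $\sigma_z$ times a gradient. Removing it leaves the potential $(U_{\rm eff}/D^2)\sum_j\sin^2(Nkx_j)$.

During a ramp of $\eta$, the time dependence of $G$ adds the term $\hbar({\rm d}\sqrt s/{\rm d}t)\sin(Nkx)\sigma_z$ to Eq. (5). The scalar block of the next Section uses more pulses, but it requires no change of basis and is free of this term.

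## S.III. SYNTHESIS OF AN ARBITRARY EFFECTIVE HAMILTONIAN

We first write Eq. (3) as
$$
H_{\rm eff}=\frac{\mathbf p^2}{2m}-\frac{\mathbf p\cdot\langle\mathbf A\rangle+\langle\mathbf A\rangle\cdot\mathbf p}{2m}+\frac{\langle\mathbf A^2\rangle}{2m}+\langle R^\dagger\,\mathbf b\cdot\boldsymbol\sigma\,R\rangle. \tag{S.7}
$$
When closed sequences are concatenated, each of the three averages adds, with weights equal to the time fractions. The vector block controls the first average alone. We now construct blocks that do the same for the other two.

The *scalar block* has $\mathbf b=0$. It consists of three twists of equal duration, which are then undone in reverse order:

1. The twist $R_1=e^{-i\mathbf K\cdot\mathbf r\,\sigma_z}$, with $\mathbf K=\ell\mathbf q_1$.
2. The twist $e^{-i\chi\sigma_y}$.
3. A twist by $\mathbf K$ about the axis $z\cos\eta+y\sin\eta$.

By Eq. (S.4), $R_1\mathbf AR_1^\dagger/\hbar$ equals $\mathbf h\sigma_z$ during the first twist and $\mathbf K\sigma_z+\mathbf h\sigma_y$ during the second. Both have position-independent squares. During the third twist it equals
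$$
\mathbf K\sigma_z+(\boldsymbol\kappa+\mathbf h\sin\eta)\sigma_y+\mathbf h\cos\eta\,(\cos2\chi\;\sigma_z-\sin2\chi\;\sigma_x).
$$
The only position-dependent term in its square is $2\,\mathbf K\cdot\mathbf h\cos\eta\cos2\chi$.

Following the usual decoupling method [17], we run this sequence four times. Each run starts with a uniform rotation $\gamma\in\{1,\sigma_x,\sigma_y,\sigma_z\}$ and ends with $\gamma^\dagger$; these are merged with the rotations already present. This replaces $\mathbf A$ by $\gamma^\dagger\mathbf A\gamma$. The sum over $\gamma$ of any such traceless matrix vanishes, while the scalar $\mathbf A^2$ is unaffected. Since $\mathbf h$ averages to $\mathbf K/2$ over the third twist, we obtain
$$
\langle\mathbf A\rangle=0,\qquad\langle\mathbf A^2\rangle={\rm const}+\tfrac13\hbar^2|\mathbf K|^2\cos\eta\,\cos2\chi . \tag{S.8}
$$

The *Zeeman block* uses the mechanism of Refs. [12,13]. For $\nu=\pm1$ in turn, we apply the twist $e^{-i\nu\chi\sigma_v}$, switch on the weak field $b\sigma_u$ for a waiting time, and undo the twist. The waiting times fill half of the block. The potential (S.4) is odd in $\nu$ and has a position-independent square. With Eq. (S.5), this gives
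$$
\langle\mathbf A\rangle=0,\qquad\langle\mathbf A^2\rangle={\rm const},\qquad\langle R^\dagger\,\mathbf b\cdot\boldsymbol\sigma\,R\rangle=\tfrac12b\cos2\chi\;\sigma_u . \tag{S.9}
$$

We can now prove Eq. (7). Write $W=W_0+\sum_uW_u\sigma_u$, with $u=x,y,z$. By Eq. (S.7), it suffices to arrange that
$$
\langle\mathbf A\rangle=\boldsymbol{\mathcal A},\qquad
\langle\mathbf A^2\rangle=\boldsymbol{\mathcal A}^2+2mW_0+{\rm const},\qquad
\langle R^\dagger\,\mathbf b\cdot\boldsymbol\sigma\,R\rangle=\sum_uW_u\sigma_u .
$$
The function $\boldsymbol{\mathcal A}^2$ is a real scalar with wave vectors in $\Lambda$, and the $\mathbf q_j$ span space. The three right-hand sides are therefore finite sums of terms of the respective forms
$$
c\,\mathbf q_j\cos2\chi\;\sigma_u,\qquad c\cos2\chi,\qquad c\cos2\chi\;\sigma_u,
$$
with $c$ real and $2\boldsymbol\kappa\in\Lambda$.

Let $M$ be the total number of terms. We assign to each one a block of duration $T/M$, whose amplitude in Eq. (S.6), (S.8) or (S.9) is $M$ times the required amplitude. For the first two kinds of block, this is achieved by taking $\ell$ large enough and adjusting $\eta\in[0,\pi]$. For the third, we adjust $b$. This completes the construction.

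Now multiply every $\boldsymbol\kappa$ and $\ell$ by $N$ and every $b$ by $N^2$, at fixed angles and time fractions. Equations (S.6), (S.8) and (S.9) show that the result is Eq. (7) with the fields $N\boldsymbol{\mathcal A}(N\mathbf r)$ and $N^2W(N\mathbf r)$. Each step lasts a time proportional to $T/N$, so all pulse amplitudes are $O(N\hbar/T)$.

For the converse, let $V$ be any smooth Hermitian $2\times2$ drive whose propagator $R$ is closed. Equation (3) still holds, and its last two terms form a Hermitian matrix $W(\mathbf r)$. Differentiating the definition of $\mathbf A$ gives
$$
\partial_t\mathbf A=R^\dagger(\nabla V)R . \tag{S.10}
$$
Hence ${\rm tr}\,\mathbf A=\nabla\int_0^t{\rm tr}\,V\,{\rm d}t'$. The scalar part of $\langle\mathbf A\rangle$ is thus a gradient, and removing it leaves the form (7).

The scalar block also extends to a spin $F$. Under the substitution $\sigma_u\to2F_u$ in the drive, each component of the vector potential takes the form $2\hbar\,\mathbf a\cdot\mathbf F$, with the same coefficients $\mathbf a$ as for spin 1/2. We replace the four rotations $\gamma$ by the twelve rotations of a tetrahedron. These average $a_u$ to zero and $a_ua_v$ to $|\mathbf a|^2\delta_{uv}/3$. Equation (S.8) then holds with an extra factor $4F(F+1)/3$, so all $2F+1$ states see the same potential.

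## S.IV. ERROR OF THE EFFECTIVE DESCRIPTION

In this Section we use the units $\hbar=2m=Nk=1$, in which $T=\epsilon$. The many-atom rotation $\bigotimes_iR(\mathbf r_i,t)$ commutes with $\Phi$. Hence $U(t)=R(t)U'(t,0)$, where $U'$ is generated by
$$
H'(t)=\sum_i\left\{[\mathbf p_i-\mathbf A(\mathbf r_i,t)]^2+(R^\dagger\,\mathbf b\cdot\boldsymbol\sigma\,R)_i\right\}+\Phi .
$$
The operator $H_{\rm eff}$ is the time average of $H'$, with its additive constant retained.

We first assume that $\Phi$ is bounded together with its derivatives. The one-atom propagator $R$ is a product of $O(N)$ unitary factors, and in our units the derivatives of order $j$ of each factor are $O(N^{-j})$. By the Leibniz rule, every spatial derivative of $R$ is bounded uniformly in $N$, $T$ and $t$. The field $\mathbf b$ is also uniformly bounded in these units.

Thus $H'(t)$ and $H_{\rm eff}$ equal $-\Delta$ plus first-order operators whose coefficients have uniformly bounded derivatives. We use two consequences, with constants independent of $N$, $T$ and $t$:

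- A product of three such Hamiltonians, applied to $\phi$, has norm at most $C\|\phi\|_6$.
- The norm $\|\phi\|_6$ is equivalent to $\|\phi\|+\|H_{\rm eff}^3\phi\|$, because $H_{\rm eff}^3-(-\Delta)^3$ has order five. The latter norm is conserved by $H_{\rm eff}$, so $\|e^{-iH_{\rm eff}t}\psi\|_6\le C\|\psi\|_6$ at all times.

Iterating the identity $U'(T,t)\phi=\phi-i\int_t^TU'(T,t')H'(t')\phi\,{\rm d}t'$ three times gives
$$
U'(T,0)\phi=\phi-iTH_{\rm eff}\phi-\iint_{0<t_1<t_2<T}H'(t_2)H'(t_1)\phi\;{\rm d}t_1{\rm d}t_2+r,
$$
with $\|r\|\le CT^3\|\phi\|_6$.

The mirrored sequence satisfies $V(T-t)=-V(t)$ and $\mathbf b(T-t)=\mathbf b(t)$. It follows that $R(T-t)=R(t)$ and $H'(T-t)=H'(t)$. As in any symmetric cycle [17], the double integral is then equal to the one with the opposite ordering, so it equals $\tfrac12T^2H_{\rm eff}^2\phi$. Comparing with the Taylor expansion of $\mathcal E=e^{-iH_{\rm eff}T}$, and writing $\mathcal U=U'(T,0)$, we find
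$$
\|(\mathcal U-\mathcal E)\phi\|\le CT^3\|\phi\|_6 .
$$
For $J=\lfloor t/T\rfloor$ periods, we use
$$
\mathcal U^J-\mathcal E^J=\sum_{j=0}^{J-1}\mathcal U^{J-1-j}(\mathcal U-\mathcal E)\,\mathcal E^j .
$$
Since $\mathcal U$ is unitary, the accumulated error is at most $CT^2t\|\psi\|_6$. Over the remaining fraction of a period, each evolution changes $\mathcal E^J\psi$ by at most $CT\|\psi\|_6$. This proves Eq. (6).

We now let $\Phi\ge0$ be a hard-core interaction or a one-dimensional contact interaction, and define $H_0=-\Delta+\Phi$ by its quadratic form. The rotation $R$ preserves the form domain and the interaction energy, so the expression for $H'$ is unchanged. Since $\|\nabla\phi\|^2\le\langle\phi|H_0|\phi\rangle$, first-order operators are $H_0$-bounded with relative bound zero. Therefore $H'(t)$ and $H_{\rm eff}$ have the same domain as $H_0$.

Fix $N$ and $t$. By density and unitarity, it suffices to consider a state $\psi$ with bounded spectral support for $H_{\rm eff}$. Set $\phi(t')=e^{-iH_{\rm eff}t'}\psi$ and $\delta H=H'-H_{\rm eff}$. Then
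$$
U'(t,0)\psi-\phi(t)=-i\int_0^tU'(t,t')\,\delta H(t')\,\phi(t')\,{\rm d}t' . \tag{S.11}
$$
The first-order operator $\delta H$ does not contain $\Phi$, and it is a piecewise continuous periodic function of $t'/T$. The vectors $\delta H(t')\phi(t')$ thus lie in a compact set that does not depend on $T$. Let $\Pi$ be the spectral projector on $H_{\rm eff}\le E$. By compactness, the contribution of $(1-\Pi)\,\delta H\phi$ to Eq. (S.11) tends to zero as $E\to\infty$, uniformly in $T$.

For the remaining part, let $\Gamma(t')=\int_0^{t'}\delta H$. Since $\delta H$ has zero average, both $\Gamma\phi$ and $\Gamma\dot\phi$ are $O(T)$. An integration by parts gives
$$
\int_0^tU'\,\Pi\,\dot\Gamma\phi\,{\rm d}t'=\Pi\,\Gamma(t)\phi(t)-\int_0^tU'\left(iH'\,\Pi\,\Gamma\phi+\Pi\,\Gamma\dot\phi\right){\rm d}t' .
$$
The operator $H'\Pi$ is uniformly bounded at fixed $E$, so this expression is $O(T)$. Taking $T\to0$ and then $E\to\infty$ shows that the error (S.11) vanishes.

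## S.V. LOWER BOUNDS ON THE OPTICAL COUPLING

We first prove Eq. (9). Bernstein's inequality [18] states that a bounded function with spatial frequencies in $[-2k,2k]$ satisfies $\sup|f'|\le2k\sup|f|$. Applied to the matrix elements of the coupling between arbitrary unit vectors, it gives $\|\partial_xV\|\le2kV_{\rm L}$. Uniform fields exert no force. The Heisenberg equations then yield
$$
x(t)=x+\frac{pt}{m}+\Xi,\qquad\|\Xi\|\le\frac{kV_{\rm L}t^2}{m}.
$$

Take $t=4mwL/\hbar$, and define
$$
X=x(t),\qquad B=e^{i(x-x_0)/2w},\qquad X'=B^\dagger XB-2L,
$$
where $x_0$ is the mean position in the initial state $\psi$. The boost $B$ shifts $pt/m$ by exactly $2L$. Hence $X'-X=B^\dagger\Xi B-\Xi$, and
$$
\|X-X'\|\le\frac{2kV_{\rm L}t^2}{m}. \tag{S.12}
$$

Let $I$ be the final interval, of center $c$ and length $L$, and let $P$ be the spectral projector of $X$ on $I$. Then $P'=B^\dagger PB$ is the spectral projector of $X'$ on $I-2L$. By assumption $\|(1-P)\psi\|\le0.1$. The inequality $|e^{iy}-1|\le|y|$ gives $\|(B-1)\psi\|\le0.5$, so that
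$$
\|(1-P')\psi\|=\|(1-P)B\psi\|\le0.6 .
$$
It follows that $\|\psi-PP'\psi\|\le0.7$, and therefore $\|PP'\|\ge0.3$.

We now use the argument of Davis and Kahan [19]. In the identity
$$
P(X-X')P'=2L\,PP'+(X-c)PP'-PP'(X'-c+2L),
$$
each of the last two terms has norm at most $(L/2)\|PP'\|$. Thus $\|X-X'\|\ge L\|PP'\|\ge0.3\,L$. Combining this with Eq. (S.12), we obtain
$$
V_{\rm L}\ge\frac{0.3\,mL}{2kt^2}=\frac{0.3}{16}\,\frac{E_{\rm r}}{k^3w^2L},
$$
which implies Eq. (9).

We next check that the lattice (5) performs this task at the cost (8). In the units of Sec. S.IV, its Hamiltonian is $H=-\partial_x^2+s\sin^2x$, with $L=\pi$ and $t=2\pi w$. Let $\psi_0$ be the ground state of $-\partial_x^2+sx^2$, which has energy $\sqrt s$ and $w^2=1/(2\sqrt s)$. From $|\sin^2x-x^2|\le x^4/3$ and the Gaussian moment $105\,w^8$ of $x^8$, we get
$$
\|(H-\sqrt s)\psi_0\|\le\sqrt{105}/12<1 .
$$
Up to a phase, the state therefore changes in norm by at most $2\pi w$ during the time $t$. By Chebyshev's inequality, its initial norm outside the cell is at most $2w/\pi$. We fix $s$, independently of $N$, so that the sum of these two numbers is below $0.05$.

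The operators $G$ and $R$ do not change the total density. Starting from $G\psi_0$, Eq. (6) adds an error below $0.05$ for some fixed $\epsilon$, again independent of $N$. The driven atom is then in its cell with probability at least $99\%$, with $V_{\rm L}=O(N^3E_{\rm r})$. The exponent 3 is thus both necessary and sufficient.

We finally bound the scalar depth at a given modulation frequency, for a closed traceless drive of a spin 1/2 in one dimension. Equation (S.10) gives $(\partial_tA)^2\le(2kV_{\rm L})^2$. Expanding the periodic function $A$ in a Fourier series in time, we find
$$
0\le\langle A^2\rangle-\langle A\rangle^2\le\frac{\langle(\partial_tA)^2\rangle}{\Omega^2}\le\left(\frac{2kV_{\rm L}}{\Omega}\right)^2 .
$$
The depth of the scalar potential in Eq. (3) therefore satisfies
$$
U_{\rm eff}\le4E_{\rm r}\left(\frac{V_{\rm L}}{\hbar\Omega}\right)^2 .
$$
For $N=4n$ and $\eta=0$, the sequence of the main text has $U_{\rm eff}=E_{\rm r}\ell^4/(n+\ell)^2$ and $V_{\rm L}=(n+\ell)\hbar\Omega$. Its coupling exceeds the smallest value allowed by this bound by the factor $2(1+n/\ell)^2$. For $n=1$ and $\ell=14$ this factor is $2.3$, which gives the value $6.5\,\hbar\Omega$ quoted in the main text.
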